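\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Mmin}{M_{\min}}
\newcommand{\Mmax}{M_{\max}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tQ}{\widetilde{Q}}

\title{A Short Proof of the Tight Bounds for\\
Memory Allocation with Request Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online memory allocator that stores every request contiguously can be
forced to use $\Omega(\log M)$ times the peak live volume $M$. Bender,
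Conway, Farach-Colton, Koml\'os, Kuszmaul and Wein recently determined what
happens if the allocator may split requests, provided that its peak number
of fragments is at most $k$ times the peak number of requests. The optimal
ratio becomes $\Theta(\log_k\log M)$ for $k\ge2$, and
$\Theta(\log\log M+\log\epsilon^{-1})$ for $k=1+\epsilon$, with or without
randomization.

We give a short, self-contained proof of their theorem that treats all
$k\ge1$ at once. The lower bound rests on one estimate for the number of
slots shared by two rounds of a random workload. The upper bound rests on a
one-paragraph analysis of First Fit, applied to each prefix of the input.
\end{abstract}

\section{Introduction}

In the memory allocation problem, requests of various sizes arrive and are
later freed. An allocator must place each request in an array when it
arrives, and may not move it afterwards. Its \defn{competitive ratio}
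compares the highest address it uses with the \defn{volume high-water mark}
$M$, the largest total size that is ever live.

\paragraph{Contiguous allocation.}
If each request must occupy an interval, the best deterministic ratio is
$\Theta(\log M)$, as shown by Robson~\cite{Robson71} and
Woodall~\cite{Woodall74}. Luby, Naor and Orda~\cite{LNO96} proved that
randomized allocators have ratio $\Omega(\log M/\log\log M)$, and conjectured
the bound $\Omega(\log M)$.

\paragraph{Allocation with request fragmentation.}
Bender, Conway, Farach-Colton, Koml\'os, Kuszmaul and Wein~\cite{BCFKKW26}
proved this conjecture as part of a study of allocators that can cut a
request into separately placed fragments. Their principal model is
\defn{$k$-aggregate fragmentation}, which limits the number of live fragments
to $k$ times the peak number of live requests. Their main theorem gives the
optimal ratio in this model. In particular, any constant $k>1$ reduces it to
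$\Theta(\log\log M)$.

\paragraph{This paper: one short proof for every $k$.}
We reprove that theorem in the following form. Logarithms are binary unless
marked otherwise, and all implied constants are absolute.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be real and let $1\le\Mmin\le\Mmax$ be integers. Put
\begin{equation}\label{eq:T}
R=\frac{\Mmax}{\Mmin},\qquad
T=\min\Bigl\{\Mmax,\ \frac{k}{k-1}\,\log(2R)\Bigr\},
\end{equation}
where $T=\Mmax$ if $k=1$. On workloads whose volume high-water mark lies in
$[\Mmin,\Mmax]$, the optimal competitive ratio with $k$-aggregate
fragmentation is
\[
\Theta(1+\log_{2k}T).
\]
A deterministic algorithm that is given only $k$ and $\Mmin$ attains this
ratio. The lower bound holds for randomized algorithms that are also given
$\Mmax$ and that obey the fragment limit only in expectation.
\end{theorem}

Table~\ref{tab:summary} lists the bounds of~\cite{BCFKKW26} that we recover.
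To read them off from~\eqref{eq:T}, note that $\log(2R)\le\Mmax$. So for
$k\ge2$ we have $\log(2R)\le T\le2\log(2R)$. For $k=1+\epsilon<2$ and
$\Mmax\ge\epsilon^{-1}$, a condition that the lower bound
of~\cite{BCFKKW26} also assumes, we have
$\max\{\epsilon^{-1},\log(2R)\}\le T\le2\epsilon^{-1}\log(2R)$. The case in
which only an upper bound on the volume is known is $\Mmin=1$. The same
lemmas also give the tight bound of~\cite{BCFKKW26} for \defn{$k$-per-request
fragmentation}, where no single request may have more than $k$ fragments.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Fragmentation & Optimal ratio & Lower bound & Upper bound\\
\hline\hline
none & $\Theta(1+\log M)$
 & Cor.~\ref{cor:classical} & Cor.~\ref{cor:per-upper}\\
\hline
$k$-per-request & $\Theta(1+\log_{2k}M)$
 & Thm.~\ref{thm:per} & Cor.~\ref{cor:per-upper}\\
\hline
$k$-aggregate, $k\ge2$ & $\Theta(1+\log_k\log(2R))$
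 & Thm.~\ref{thm:lower} & Thm.~\ref{thm:upper}\\
\hline
$(1+\epsilon)$-aggregate, $1/\Mmax\le\epsilon<1$
 & $\Theta(1+\log\log(2R)+\log\epsilon^{-1})$
 & Thm.~\ref{thm:lower} & Thm.~\ref{thm:upper}\\
\hline
\end{tabular}
\caption{The bounds of~\cite{BCFKKW26} and where they are proved here.}
\label{tab:summary}
\end{table}

\paragraph{Related work.}
The constructions in this paper are variants of known ones; our contribution
is their analysis. Workloads in which small survivors obstruct geometrically
growing requests go back to Robson~\cite{Robson71}. Freeing requests at
random, at rate $1/2$, and studying the spaces between survivors are ideas of
Luby, Naor and Orda~\cite{LNO96}. The workload we use is that
of~\cite{BCFKKW26} with different constants.

The passage from per-request to aggregate fragmentation, which keeps one
heavily fragmented request at each scale of volume, is due to Bender et
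al.~\cite{BCFKKW26}. We change its parameters and add a final padding step,
so that it also covers $k$ close to $1$.

Our allocator is a version of the one sketched for $k=2$
in~\cite[Section~3.2]{BCFKKW26}. Its cap on fragment sizes, and the use of
fragmentation to round sizes to powers of roughly $k$, both come from that
paper. Lemma~\ref{lem:ff} is a variant of the classical bounds for First Fit
of Robson~\cite{Robson77} and of Luby, Naor and Orda~\cite{LNO96}, who
introduced the number of live requests as a parameter. We prove everything
that we use.

\section{Preliminaries}

Memory consists of slots $1,2,\dots$. A \defn{workload} $W$ is a finite
nonempty sequence of requests, each with a positive integer size, and frees
of earlier requests. A request is \defn{live} from its arrival until its
free. We write $M(W)$ for the maximum total size of the live requests and
$Q(W)$ for their maximum number, so that $Q(W)\le M(W)$.

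An online algorithm $\alg$ answers a request of size $s$ with disjoint
nonempty intervals of free slots, called \defn{fragments}, of total length
$s$. They stay occupied until the request is freed. The \defn{memory
high-water mark} $S(\alg,W)$ is the highest slot ever occupied. The
competitive ratio of $\alg$ on $W$ is $\E[S(\alg,W)/M(W)]$, which is always
at least $1$.

An algorithm uses $k$-aggregate fragmentation if, on every workload $W$ and
at every time, at most $kQ(W)$ fragments are live. It uses
\defn{expected-$k$ aggregate fragmentation} if, for every $W$ and every time,
the expected number of live fragments is at most $kQ(W)$. It uses
\defn{expected-$k$ per-request fragmentation} if every request has at most
$k$ fragments in expectation.

Our random workloads are independent of the algorithm's random bits, and
expectations are over both. Hence a lower bound on an expectation for a
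random workload also holds for one of its outcomes. The \defn{powers} of an
integer $q$ are $1,q,q^2,\dots$.

\section{Technical Overview}

The proof departs from that of~\cite{BCFKKW26} in two main places.

\paragraph{The lower bound: compare two rounds at a time.}
The hard workload runs in rounds. Each round frees a random half of what is
live and then requests volume $m$, in larger pieces than before. Bender et
al.\ analyze such a workload by making three reductions, to algorithms whose
fragments are bounded in number, equal in size and aligned. They then define
a truncated potential on a hierarchy of memory blocks, and control the losses
from truncation by a charging argument.

We instead consider the set $U_t$ of slots allocated in round $t$, and show
that $\E|U_r\cap U_t|$ decays geometrically in $t-r$. The key step is to list
the slots of $U_r$ in address order and to ignore all other memory. A later
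fragment covers a run of consecutive entries in this list, wherever the
fragment lies and whatever its length. Long runs are rarely available,
because they involve many requests. Short runs add up to little, because
later rounds have few fragments. The resulting inequality is linear in the
number of fragments, so a bound on the expected number is enough. No
reductions, blocks or potential are needed.

\paragraph{The upper bound: analyze one prefix at a time.}
The allocator caps the size of a fragment, and the cap moves as the workload
reveals its volume and its number of requests. In~\cite{BCFKKW26}, the case
of known volume is analyzed through an invariant on time-dependent fragment
types. That algorithm is then restarted in fresh memory whenever the volume
doubles, with separate treatments of $k\ge2$ and $k<2$.

We run First Fit once. Since it is online, the address of a fragment depends
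only on the prefix of the workload that ends with its request. That prefix
has fixed high-water marks, so a bound for First Fit with fixed parameters
applies to it, regardless of how the cap moved earlier. The number of
fragments is bounded by a single integral.

\section{A Lower Bound for Per-Request Fragmentation}\label{sec:per}

\begin{theorem}\label{thm:per}
For every $k\ge1$ and all integers $1\le Q\le M$, there is a random workload
$W$ with $M(W)=M$ and $Q(W)=Q$ on which every algorithm with expected-$k$
per-request fragmentation has competitive ratio $\Omega(1+\log_{2k}Q)$.
\end{theorem}

The case $k=1$, $Q=M$ is the conjecture of~\cite{LNO96}.

\begin{corollary}\label{cor:classical}
Every randomized algorithm without fragmentation has competitive ratio
$\Omega(1+\log M)$ on some workload $W$ with $M(W)=M$.
\end{corollary}

\subsection{The Workload}

Fix a real number $K\ge1$ and let $b=16\lceil K\rceil$. Let $n$ be a power of
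$b$ and let $m$ be a positive multiple of $n$. The workload $V(m,n)$ has
$L=1+\log_b n$ rounds, numbered $t=0,\dots,L-1$. Round $t$ has two steps.
\begin{enumerate}
\item For each $r<t$, free a uniformly random half of the round-$r$ requests
that are still live, using fresh randomness.
\item Make $n_t=n/b^t$ requests, each of size $s_t=m/n_t$.
\end{enumerate}
After round $t$, exactly $n_r/2^{t-r}$ requests of round $r\le t$ are live;
this is an integer because $b$ is even. The live volume is thus always less
than $m+m/2+\cdots=2m$. At most $n$ requests are ever live, since each round
after the first halves their number and then adds at most $n/2$.

\subsection{Proof of Theorem~\ref{thm:per}}

All of our lower bounds come from the next lemma.

\begin{lemma}\label{lem:rounds}
Run $V(m,n)$ after any earlier, possibly random, sequence of requests and
frees. If the algorithm breaks each request of $V(m,n)$ into at most $K$
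fragments in expectation, then its expected memory high-water mark is at
least $mL/2$.
\end{lemma}

\begin{proof}
Let $U_t$ be the set of $m$ slots allocated in round $t$, and let $F_t$ be
the number of fragments created in that round, so $\E F_t\le Kn_t$. We claim
that for $r<t$ and $d=t-r$,
\begin{equation}\label{eq:overlap}
\E|U_r\cap U_t|\le(4^{-d}+7^{-d})\,m.
\end{equation}
The right side sums to $m/3+m/6=m/2$ over $d\ge1$. So each round uses, in
expectation, at least $m/2$ slots that no earlier round used, and the lemma
follows.

To prove~\eqref{eq:overlap}, list $U_r$ in increasing order, and call any
$\ell=4^ds_r$ consecutive entries of the list a \defn{window}. There are at
most $m$ windows. A window is \defn{vacated} if every round-$r$ request that
received one of its slots has been freed by the end of step~1 of round $t$.
Let $D$ be the number of vacated windows.

Suppose a round-$t$ fragment contains $j$ slots of $U_r$. These slots are
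consecutive in the list, and they were free when the fragment was placed. So
the fragment contains at least $j-\ell$ vacated windows. The fragments of
round $t$ are disjoint, and summing over them gives
\[
|U_r\cap U_t|\le\ell F_t+D.
\]
For the first term, $\ell\,\E F_t\le4^ds_r\cdot Kn_t=K(4/b)^dm\le4^{-d}m$.

For the second, condition on everything up to the end of round $r$. This
fixes the windows, while the round-$r$ requests that survive step~1 of round
$t$ remain a uniformly random subset of density $p=2^{-d}$. Each window has
slots from at least $w=\ell/s_r=4^d$ different round-$r$ requests. It is
therefore vacated with probability at most
\[
\binom{(1-p)n_r}{w}\Big/\binom{n_r}{w}
\le(1-p)^w\le e^{-2^d}\le e^{-2d}\le7^{-d}.
\]
Hence $\E D\le7^{-d}m$, which proves~\eqref{eq:overlap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Make $Q$ requests of total size $M$ and then free them. If $Q=1$, this
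workload suffices. Otherwise take $K=k$, let $n$ be the largest power of $b$
with $n\le Q/2$, and let $m$ be the largest multiple of $n$ with $m\le M/2$,
so that $m\ge M/4$. Appending $V(m,n)$ leaves $M(W)=M$ and $Q(W)=Q$. By
Lemma~\ref{lem:rounds}, the ratio is at least $L/8$, and
$L\ge\max\{1,\log_b(Q/2)\}=\Omega(1+\log_{2k}Q)$.
\end{proof}

\section{The Lower Bound for Aggregate Fragmentation}\label{sec:lower}

From now on, $k,\Mmin,\Mmax,R$ and $T$ are as in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Every algorithm $\alg$ with expected-$k$ aggregate fragmentation has
competitive ratio $\Omega(1+\log_{2k}T)$ on some workload $W$ with
$M(W)\in[\Mmin,\Mmax]$.
\end{theorem}

Following~\cite{BCFKKW26}, we run the hard workload at doubling volumes. The
algorithm can escape Lemma~\ref{lem:rounds} only by fragmenting some request
heavily. Each time it does so, we leave that request live, until the
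algorithm has used up its fragments.

\begin{proof}
Since every ratio is at least $1$, we may assume that $T\ge9$.

\emph{Parameters.}
Take $K=2k$ in Section~\ref{sec:per}, and let $n$ be the largest power of $b$
with $3n\le\sqrt T$. Then
\[
L\ge\max\{1,\log_b(\sqrt T/3)\}=\Omega(1+\log_{2k}T).
\]
Let $m_1$ be the least multiple of $n$ with $m_1\ge\Mmin/6$, let
$m_i=2^{i-1}m_1$, and let $P$ be the number of indices $i\ge1$ with
$3m_i\le\Mmax$. Either $m_1=n$ or $m_1<\Mmin/3$, so
\[
3m_1\le\max\{\sqrt{\Mmax},\Mmin\}\le\Mmax/\sqrt R.
\]
Thus $P\ge1$ and $2^P>\sqrt R$, which give $\log(2R)\le3P$. As $3n\le T$, the
definition of $T$ now yields
\begin{equation}\label{eq:budget}
(k-1)\,n\le kP.
\end{equation}

\emph{The workload.}
Make one request of size $\Mmin$ and free it. Then perform phases
$i=1,\dots,P$. To define phase $i$, consider appending $V(m_i,n)$ to the
random workload built so far. Call one of its requests \defn{heavy} if $\alg$
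would break it into more than $2k$ fragments in expectation.
\begin{itemize}
\item If no request is heavy, run all of $V(m_i,n)$ and end the workload.
\item Otherwise, run $V(m_i,n)$ through its first heavy request. Keep that
request, and free all other live requests of this phase.
\end{itemize}
The expectations here are unconditional. So the case that applies, and the
position of the kept request, do not depend on any random outcome.

The requests kept before phase $i$ have total size at most
$m_1+\dots+m_{i-1}<m_i$, and phase $i$ adds less than $2m_i$ to the live
volume. So through phase $i$, the volume high-water mark is at least $\Mmin$
and at most
\begin{equation}\label{eq:volume}
\max\{\Mmin,3m_i\}\le\min\{6m_i,\Mmax\}.
\end{equation}

\emph{Some phase has no heavy request.}
Suppose that all $P$ phases keep a request, and append $n$ requests of size
$1$. The live volume is then at most $2m_P+n\le3m_P\le\Mmax$. Every outcome
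$W$ of this workload has $Q(W)=P+n$. By~\eqref{eq:budget}, however, the
expected number of live fragments at the end is more than
\[
2kP+n\ge k(P+n),
\]
contrary to the assumption on $\alg$.

The workload therefore ends with a phase $i$ that has no heavy request. By
Lemma~\ref{lem:rounds}, the expected memory high-water mark is at least
$m_iL/2$. By~\eqref{eq:volume}, the ratio is at least $L/12$.
\end{proof}

\section{The Upper Bound for Aggregate Fragmentation}\label{sec:upper}

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm, depending only on $k$ and $\Mmin$, that
uses $k$-aggregate fragmentation and has competitive ratio
$O(1+\log_{2k}T)$ on every workload $W$ with $M(W)\in[\Mmin,\Mmax]$.
\end{theorem}

\paragraph{The algorithm.}
Let $h=\lfloor(k+1)/2\rfloor$ and $q=2h$. Then $q\ge2$ and $q>k-1$, so
$k\le2q\le q^2$. Define the nondecreasing function
\[
g(x)=\begin{cases}
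\Mmin & \text{if }0\le x\le\Mmin,\\
x\,\bigl(1+\ln(x/\Mmin)\bigr)^2 & \text{if }x\ge\Mmin,
\end{cases}
\qquad\text{for which}\quad\int_0^\infty\frac{dx}{g(x)}=2.
\]
When a request of size $s$ arrives, let $W'$ be the prefix of the workload
that ends with this request, and set
\[
\tM=\max\{\Mmin,M(W')\},\qquad \tQ=Q(W'),\qquad
\lambda=\frac{4\,g(\tM)}{(k-1)\,\tQ},
\]
with $\lambda=\infty$ if $k=1$. Let $z$ be the least power of $q$ with
$z\ge\min\{s/h,\lambda\}$. The algorithm reserves $\lceil s/z\rceil$
intervals of length $z$, called \defn{pages}. It places them one at a time by
\defn{First Fit}, that is, each in the leftmost position where it fits. The
request occupies the first $s$ slots of these pages, with one fragment in
each. The pages stay reserved in full until the request is freed.

Both $s/h$ and $\lambda$ exceed $1/q$, the latter because
$g(\tM)\ge\tM\ge\tQ$. Rounding up to a power of $q$ therefore costs a factor
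of at most $q$, and
\begin{equation}\label{eq:z}
z\le\min\{2s,\ q\lambda\}.
\end{equation}
In particular, the pages of the request have total size at most $2s$: the
total is $z$ if $z\ge s$, and is less than $s+z$ otherwise.

\begin{lemma}\label{lem:count}
On every workload $W$, at most $kQ(W)$ pages are live at any time.
\end{lemma}

\begin{proof}
A request of size $s$ receives at most
$\lceil\max\{h,s/\lambda\}\rceil\le h+s/\lambda$ pages. Fix a time, and list
the live requests in order of arrival. Let $x_i$ be the total size of the
first $i$ of them, with $x_0=0$. When the $i$th arrived, the first $i$ were
all live, so it was served with $\tM\ge x_i$ and $\tQ\le Q(W)$. The number of
live pages is thus at most
\[
Q(W)\Bigl(h+\frac{k-1}{4}\sum_i\frac{x_i-x_{i-1}}{g(x_i)}\Bigr)
\le Q(W)\Bigl(\frac{k+1}{2}+\frac{k-1}{4}\int_0^\infty\frac{dx}{g(x)}\Bigr)
=kQ(W).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ff}
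Suppose that First Fit places pages whose sizes are powers of $q$, and that
the live pages always number at most $N$ and have total size at most $A$.
Then, for each integer $j\ge0$, every page of size at most $q^jA/N$ lies in
the first $2A(j+1)$ slots.
\end{lemma}

\begin{proof}
We use induction on $j$. Consider the moment just after a page of size
$z\le q^jA/N$ is placed, and let $y$ be its last slot. Call a maximal run of
unreserved slots in $[1,y]$ a \defn{gap}. Each gap is shorter than $z$, by
the First Fit rule, and is immediately followed by a live page. For $j=0$,
this gives $y\le A+Nz\le2A$. For $j\ge1$, every page smaller than $z$ has
size at most $z/q$, and so lies in the first $2Aj$ slots by induction. Hence
each gap that meets $(2Aj,y]$ is shorter than the page that follows it. So
$(2Aj,y]$ contains at most $A$ unreserved slots and at most $A$ reserved
ones, and $y\le2A(j+1)$.
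\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:count} gives the fragment limit. To bound the memory, fix a
page, and let $s,z,W',\tM,\tQ,\lambda$ be the values used for its request.
Note that $\Mmin\le\tM\le M(W)\le\Mmax$. The run of the algorithm on $W'$
satisfies the hypotheses of Lemma~\ref{lem:ff} with $A=2\tM$ and, by
Lemma~\ref{lem:count} applied to $W'$, with $N=k\tQ$. The two bounds
in~\eqref{eq:z} give, respectively,
\begin{equation}\label{eq:two}
\frac{zN}{A}\le k\tQ\le k\Mmax
\qquad\text{and, if $k>1$,}\qquad
\frac{zN}{A}\le\frac{2qk}{k-1}\cdot\frac{g(\tM)}{\tM}
\le\frac{2qk}{k-1}\log^2(2R).
\end{equation}
Whichever term attains the minimum in~\eqref{eq:T}, it follows that
$zN/A\le q^2T^2$. By Lemma~\ref{lem:ff} with $j=\lceil2+2\log_qT\rceil$, the
page lies in the first
\[
4\tM(j+1)\le(16+8\log_qT)\,M(W)
\]
slots. Finally, $\log_qT\le3\log_{2k}T$, because $2k\le q^3$.
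\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove
Theorem~\ref{thm:main}. Removing the cap $\lambda$ gives the upper bound that
matches Theorem~\ref{thm:per}.

\begin{corollary}\label{cor:per-upper}
For every $k\ge1$, some deterministic algorithm with $k$-per-request
fragmentation has competitive ratio $O(1+\log_{2k}Q(W))$ on every workload
$W$.
\end{corollary}

\begin{proof}
Run the algorithm with $\Mmin=1$ and $\lambda=\infty$. Each request receives
at most $h\le k$ pages. As in~\eqref{eq:two}, $zN/A\le k\tQ\le q^2Q(W)$, so
Lemma~\ref{lem:ff} applies with $j=\lceil2+\log_qQ(W)\rceil$.
\end{proof}

\end{document}
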